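\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\bM}{\mathbf M}
\newcommand{\bU}{\mathbf U}
\newcommand{\bH}{\mathbf H}
\newcommand{\bA}{\mathbf A}
\newcommand{\tbG}{\widetilde{\mathbf G}}
\newcommand{\tG}{\widetilde G}
\newcommand{\tM}{\widetilde M}
\newcommand{\ts}{\widetilde\sigma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\sn}{sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{$R$-groups and elliptic representations for groups of classical type}
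\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Representations induced from discrete series are decomposed for every connected reductive $p$-adic group whose adjoint group comes from a quadratic, symplectic, hermitian or quaternionic form. No condition is placed on the Witt index, the center, or the inducing representation. The $R$-group, its $2$-cocycle and the elliptic constituents are determined in terms of rank one reducibility and the separate factors of the inducing representation. For similitude groups the common multiplicity of the constituents is computed. Multiplicity one is shown to fail for an inner form of $GSp_{10}$, and the cocycle is shown not to split for the split group $Spin_{11}$.
\end{abstract}

\maketitle

\section*{Introduction}

The irreducible tempered representations of a reductive $p$-adic group $G$ are the constituents of the representations $i_{G,M}(\sigma)$ induced from discrete series of Levi subgroups. The commuting algebra of $i_{G,M}(\sigma)$ is the group algebra of the Knapp--Stein group $R$, twisted by a $2$-cocycle $\eta$. The pair $(R,\eta)$ gives the number of constituents and their multiplicities. By a theorem of Arthur \cite{Ar93}, it also tells which of them are elliptic. Our subject is the computation of this pair, taking the discrete series and the reducibility in rank one as given.

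Goldberg \cite{G97} did this for $GSp_{2n}$, split $GO_n$, and quasi-split $GU_n$. He found that $R$ is an elementary abelian group of sign changes, that $\eta$ splits, and that the constituents are elliptic exactly when the longest sign change $w_0$ lies in $R$. Similar results hold for isometry groups \cite{G94,He}, for their inner forms \cite{Ha,CG16}, and for general spin groups \cite{BG}. Xu \cite{Xu} has since constructed the $L$-packets of the quasi-split symplectic and even orthogonal similitude groups. Less is known for simply connected groups, where $R$ can be non-abelian. For spin groups the results we know concern the principal series \cite{Ke82,BCG}. For special unitary groups, $R$ is studied in \cite{G06,CG17}, and the generic elliptic representations in \cite{G06}. The cocycle splits whenever $\sigma$ is generic \cite{Ke87}. Chao and Li \cite{CL}, who settled the inner forms of $SL_n$, found a non-split cocycle for one of those non-quasi-split groups.

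Here we treat every connected reductive group whose adjoint group is absolutely simple of type ${}^2\!A_n$, $B_n$, $C_n$, ${}^1\!D_n$ or ${}^2\!D_n$, and every discrete series $\sigma$. This includes all forms of the connected similitude groups, the spin and half-spin groups, and the special unitary groups. We attach to $\sigma$ a representation $\sigma_1\otimes\dots\otimes\sigma_r\otimes\rho$ of a group $GL_{n_1}(D)\times\dots\times GL_{n_r}(D)\times\tM_0$. Our main result exhibits $R$ as an explicit subquotient of a group $\Z_2^I\rtimes Y$, where $I$ is a set of self-dual $\sigma_i$ and $Y$ is a finite group of characters. It also identifies $\eta$ with the multiplier of a projective representation on the space of $\rho$ alone (cf.\ Theorem \ref{main}). For quaternionic groups of type $D_n$ there may be a further factor, which we also give. The elliptic constituents can then be read off (cf.\ Theorem \ref{ell}).

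For the connected similitude group of an arbitrary form, $R$ is still a group of sign changes, but it carries an alternating form which comes from $\rho$ (cf.\ Corollary \ref{simR}). If $R_0$ is the radical of this form, there are $|R_0|$ inequivalent constituents, each of multiplicity $[R:R_0]^{1/2}$. They are elliptic if and only if $w_0\in R_0$, and then Goldberg's relation among their characters holds (cf.\ Theorem \ref{simell}). We also show that $\eta$ splits for every form of $GSpin$, and for $SU(V)$ when $p\nmid\dim V$, with no genericity hypothesis (cf.\ Corollary \ref{split}).

The cocycle cannot be omitted from these statements. For an inner form of $GSp_{10}$, and for the split group $Spin_{11}$, we find $\sigma$ with $R\simeq\Z_2^2$ and $w_0\in R$ for which $i_{G,M}(\sigma)$ is twice an irreducible, non-elliptic representation (cf.\ Theorem \ref{ex}). So both the multiplicity one theorem and the ellipticity criterion of \cite{G97} fail for inner forms. We know of no earlier non-split Knapp--Stein cocycle for a similitude group or for a connected quasi-split group.

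Several ideas are borrowed. The Clifford theory in Proposition \ref{cliff} follows \cite{CL}, without the hypothesis made there that the induced representation of the larger group is irreducible. Normalization by Whittaker functionals is the method of \cite{Ke87}. The positivity argument in Theorem \ref{main} goes back to \cite{Ke82} and \cite{G97}. The grouping of the Tits cocycle in Lemma \ref{tits} occurs, for dual groups, in \cite{Ka}.

\section{Preliminaries}

Let $F$ be a finite extension of $\mathbb Q_p$, with residue field of order $q$. Algebraic $F$-groups are written in boldface, and their groups of $F$-points in italics. Let $\bG$ be connected and reductive, and let $\mathbf P$ be a parabolic subgroup with Levi factor $\bM$ and split component $\bA$. Put $W=N_G(M)/M$. We write $\cE_2(M)$ for the unitary discrete series of $M$. For $\sigma\in\cE_2(M)$, let $W(\sigma)$ be its stabilizer in $W$, and $C(\sigma)$ the commuting algebra of the normalized induced representation $i_{G,M}(\sigma)$.

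A reduced root $\beta$ of $\bA$ determines a Levi subgroup $\bM_\beta$ in which $\bM$ is maximal, and a Plancherel measure $\mu_\beta(\sigma)$. We have $\mu_\beta(\sigma)=0$ if and only if $N_{M_\beta}(M)/M$ has a non-trivial element fixing $\sigma$ and $i_{M_\beta,M}(\sigma)$ is irreducible. The function $\mu_\beta$ is defined by intertwining integrals over unipotent groups. It is therefore compatible with conjugation. It is unchanged by twisting with a unitary character of $G$, and by restriction along a homomorphism which induces an isomorphism of adjoint groups (cf.\ \cite[\S3]{CL}). Let $\Delta'$ be the set of positive $\beta$ with $\mu_\beta(\sigma)=0$. Let $W'$ be the group generated by the corresponding reflections, and put $R=\{w\in W(\sigma)\mid w\Delta'=\Delta'\}$.

For $w\in W(\sigma)$ choose a representative $\dot w\in G$ and an operator $T_w$ with $T_w\sigma(m)T_w^{-1}=\sigma(\dot wm\dot w^{-1})$. Define $\eta$ by
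\begin{equation}\label{eta}
T_wT_{w'}=\eta(w,w')\,\sigma(t(w,w'))\,T_{ww'},
\end{equation}
where $t(w,w')\in M$ is the product $\dot w\dot w'$ times the inverse of the representative of $ww'$. The class of $\eta$ does not depend on the choices.

\begin{theorem}[Harish-Chandra, Knapp--Stein, Silberger; see \cite{Si} and {\cite[\S2]{Ar93}}]\label{KS}
We have $W(\sigma)=R\ltimes W'$. There are operators $\cA(w)\in C(\sigma)$, $w\in W(\sigma)$, with $\cA(w)\cA(w')=\eta(w,w')\cA(ww')$. They are scalar for $w\in W'$, and those with $w\in R$ form a basis of $C(\sigma)$.
\end{theorem}

Thus the constituents of $i_{G,M}(\sigma)$ correspond to the simple $C(\sigma)$-modules, and multiplicities are dimensions. For a character $\Theta$, let $\Theta^e$ be its restriction to the regular elliptic set. A representation is \emph{elliptic} if $\Theta^e\ne0$. Let $\mathfrak a$ and $\mathfrak z$ be the real Lie algebras of the split components of $\bM$ and $\bG$. Call $w$ \emph{regular} if it fixes no non-zero vector of $\mathfrak a/\mathfrak z$.

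\begin{theorem}[Arthur {\cite[\S2]{Ar93}}]\label{Ar}
For $w\in R$, let $\Theta_w$ be the virtual character $f\mapsto\tr\bigl(\cA(w)\,i_{G,M}(\sigma)(f)\bigr)$. If $w$ is not regular, then $\Theta_w^e=0$. A constituent of $i_{G,M}(\sigma)$ is elliptic if and only if, for some regular $w\in R$, the operator $\cA(w)$ has non-zero trace on the corresponding simple module.
\end{theorem}

We also use the following standard facts; see \cite[\S2]{Ta} or \cite[\S3]{CL}.

\begin{lemma}\label{res}
Let $\tM$ be a reductive $p$-adic group, $M^\sharp$ an open normal subgroup with finite abelian quotient, and $\Xi$ the character group of the quotient. An irreducible representation $\ts$ of $\tM$ restricts to a semisimple representation of $M^\sharp$ of finite length. Every irreducible representation of $M^\sharp$ occurs in such a restriction. Two restrictions share a constituent if and only if the representations differ by a twist in $\Xi$. Choosing an isomorphism from $\ts$ to $\ts\otimes\chi$, for each $\chi\in\Xi$ for which there is one, gives a basis of the commuting algebra of $\ts|_{M^\sharp}$.
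\end{lemma}

\section{The Groups of Classical Type and their $R$-groups}

Let $D$ be $F$, a quadratic extension $E$ of $F$, or the quaternion division algebra over $F$, with its usual involution $d\mapsto\bar d$. Let $\Nrd$ be the reduced norm on $GL_n(D)$; for commutative $D$ it is the determinant. Let $V$ be a right $D$-space with a non-degenerate hermitian or skew-hermitian form $h$. We write $\bU(V)$ and $\mathbf{GU}(V)$ for the groups of isometries and similitudes, and $\lambda$ for the multiplier. We assume that $\bU(V)^\circ$ is not a torus.

A connected reductive group $\bG$ is \emph{of classical type} if its adjoint group $\bG_{ad}$ is that of some $\bU(V)^\circ$. By the classification over local fields \cite{PR}, this covers all the groups named in the introduction. Let $\bG_{sc}$ be the simply connected cover of $\bG_{ad}$.

Call $V$ \emph{quadratic} if $D=F$ and $h$ is symmetric. Call it \emph{orthogonal} if it is quadratic, or quaternionic and skew-hermitian. For orthogonal $V$ put
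\[
\bU^\natural=\mathbf{GSpin}(V)=(\mathbf{Spin}(V)\times\bG_m)/\mu_2.
\]
Let $\zeta:\bG_m\to\bU^\natural$ be the inclusion of the second factor, and $\sn(x,z)=z^2$ the spinor norm. For other $V$ put $\bU^\natural=\bU(V)$ and $\zeta=1$. In all cases the derived group of $\bU^\natural$ is $\bG_{sc}$.

\begin{definition}
A \emph{standard group} is a connected reductive group $\tbG$ with homomorphisms
\[
\bU^\natural\xrightarrow{\ \jmath\ }\tbG\xrightarrow{\ \varphi\ }\mathbf{GU}(V),
\]
such that $\varphi\jmath$ is the natural map and $\ker\varphi$ is central. It is an \emph{envelope} of $\bG$ if there are a connected reductive group $\bG'$ and homomorphisms $\bG\leftarrow\bG'\to\tbG$, inducing isomorphisms of adjoint groups, such that $G'\to G$ is surjective and $\bG'_{der}\to\tbG$ is injective.
\end{definition}

The groups $\bU(V)^\circ$, $\mathbf{GU}(V)^\circ$ and $\mathbf{GSpin}(V)$ are standard. A standard group is an envelope of each connected subgroup $\bG$ containing its derived group; take $\bG'=\bG$. We write $\lambda$ for $\lambda\circ\varphi$ and $\zeta$ for $\jmath\circ\zeta$.

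\begin{lemma}
Every group of classical type has an envelope.
\end{lemma}

\begin{proof}
We first find a standard $\tbG$ whose derived group is simply connected and whose center is an induced torus. If $V$ is not orthogonal, take $\mathbf{GU}(V)$. Otherwise embed the center $\mathbf Z^\natural$ of $\bU^\natural$ in an induced torus $\mathbf S$. Take the fiber product over $\bG_{ad}$ of $(\bU^\natural\times\mathbf S)/\mathbf Z^\natural$ and $\mathbf{GU}(V)^\circ$. Its center is $\mathbf S\times\bG_m$.

Now put $\bG'=\bG\times_{\bG_{ad}}\tbG$. The kernel of $\bG'\to\bG$ is an induced torus, so $\bG'$ is connected and $G'\to G$ is onto. The isogeny $\bG'_{der}\to\tbG_{der}$ is an isomorphism, since its target is simply connected.
\end{proof}

Fix $\bG$ and an envelope. Let $G^\sharp\subset\tG$ be the product of the center of $\tG$ and the image of $G'$. It contains the image of $G_{sc}$, so it is open and normal, with finite abelian quotient. Let $\Xi$ be the character group of $\tG/G^\sharp$. It is trivial if $\bG=\tbG$.

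The proper Levi subgroups $\bM\subset\bG$ and $\widetilde{\bM}\subset\tbG$ are the stabilizers of decompositions
\[
V=V_1\oplus\dots\oplus V_r\oplus V_0\oplus V_{-r}\oplus\dots\oplus V_{-1},\qquad r\geq1.
\]
Here $V_i$ and $V_{-i}$ are dual isotropic subspaces of dimension $n_i=n_{-i}$, and all other pairs of summands are orthogonal. For quadratic $V$, the space $V_0$ is not a hyperbolic plane, and we fix an anisotropic vector $v_0\in V_0$ if $V_0\neq0$. Order the index set as
\[
N=\{1<\dots<r<-r<\dots<-1\}.
\]
The space $\mathfrak a/\mathfrak z$ has coordinates $e_1,\dots,e_r$; put $e_{-i}=-e_i$. We identify a root with the ray it spans. We take $\mathbf P$ so that the positive roots are among the $e_i-e_k$ with $i<k$ in $N$.

For a permutation $w$ of $N$ with $w(-i)=-w(i)$, put
\[
B(w)=\{i>0\mid w^{-1}(i)<0\},\qquad b(w)=\sum_{i\in B(w)}n_i.
\]
The group $W$ consists of such $w$ with $n_{w(i)}=n_i$ for all $i$. When $V$ is quadratic and $V_0=0$, one also requires $b(w)$ to be even. Let $C_i$ be the sign change which interchanges $i$ and $-i$.

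If $h$ is hermitian and $D\neq F$, choose $\delta\in D^\times$ with $\bar\delta=-\delta$. Otherwise put $\delta=1$. For $i>0$ choose bases of $V_i$ and $V_{-i}$ which $h$ pairs by the scalar matrix $\delta$. Then $GL_{n_i}(D)$ acts on $V_i$, dually on $V_{-i}$, and trivially on the other summands. For orthogonal $V$, this homomorphism has a unique lift to $\bU^\natural$ whose spinor norm is $\Nrd$. (Over $\bar F$ it is given by the action on the exterior algebra; it is unique, and hence rational, because $\Nrd$ has infinite order.) In all cases, composition with $\jmath$ gives $\iota_i:GL_{n_i}(D)\to\tM$.

Let $\widetilde{\bM}_0$ be the subgroup of $\widetilde{\bM}$ acting trivially on $V_1,\dots,V_r$. Its commutator group with the image of $\iota_i$ is connected and lies in the finite group $\ker\varphi\cap\tbG_{der}$, so it is trivial. For the same reason the images of the $\iota_i$ commute. Hence
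\[
\tM=GL_{n_1}(D)\times\dots\times GL_{n_r}(D)\times\tM_0 .
\]
Let $J$ be the antidiagonal matrix with alternating entries $\pm1$. Define an involution of $GL_n(D)$, and further embeddings, by
\[
\varepsilon(g)=J\delta^{-1}\,{}^t\bar g^{-1}\delta J^{-1},\qquad \iota_{-i}(g)=\iota_i(\varepsilon(g))\,\zeta(\Nrd g).
\]
For orthogonal $V$, the last expression has spinor norm $\Nrd g$. So $\iota_{-i}$ is the embedding attached to $V_{-i}$, in a suitable basis.

\begin{lemma}\label{tits}
The elements of $W$ have representatives $\dot w\in G_{sc}$ with the following properties. Let $\theta_w$ be conjugation by $\dot w$.
\begin{enumerate}
\item[(a)] The $\theta_w$ define actions of $W$ on $M$ and on $\tM$. For $\sigma\in\cE_2(M)$, the map $w\mapsto T_w$ is a projective representation of $W(\sigma)$ whose multiplier is cohomologous to $\eta$.
\item[(b)] We have $\theta_w\circ\iota_i=\iota_{w(i)}$. For $m\in\tM_0$ we have
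\[
\theta_w(m)=c_w(m)\prod_{i\in B(w)}\iota_i(\lambda(m)),\qquad\text{with }c_w(m)\in\tM_0 .
\]
\item[(c)] If $\tbG$ is $\bU(V)^\circ$, $\mathbf{GU}(V)^\circ$ or $\mathbf{GSpin}(V)$, then $c_w$ is the identity, except when $V$ is quadratic and $b(w)$ is odd. In that case it is the involution $c$ induced by the reflection in $v_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For quadratic $V$, let $\bH=\mathbf{Spin}(V_0^\perp\oplus Fv_0)$, omitting $v_0$ if $V_0=0$. Otherwise $\delta^{-1}h$ is a symplectic form on the $F$-span of our bases, and we let $\bH$ be its isometry group. In each case $\bH$ is split and simply connected, and it maps to $\bG_{sc}$.

Use the diagonal torus of $\bH$, with coordinates $f_a$ indexed by the basis of $V_1\oplus\dots\oplus V_r$, and the usual simple roots. Choose a pinning $\{x_\alpha\}$ in which the roots $f_a-f_{a+1}$ correspond to elementary matrices. Let $\Pi$ be the set of those $f_a-f_{a+1}$ with both indices in one block.

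Send $w\in W$ to the signed permutation of the $f_a$ which moves block $i$ onto block $|w(i)|$. It is to keep the order if $w(i)>0$, and to reverse both order and signs if $w(i)<0$. This embeds $W$ in the Weyl group of $\bH$, and $w\Pi=\Pi$. Let $\dot w$ be the Tits lift of $w$. By \cite[9.3.5]{Sp} and \cite[Lemma 2.1.A]{LS},
\begin{equation}\label{pin}
\dot w\,x_\alpha(y)\,\dot w^{-1}=x_{w\alpha}(y)\quad(\alpha\in\Pi),\qquad t(w,w')=\prod_\alpha\alpha^\vee(-1).
\end{equation}
The product is over the roots with $\alpha>0$, $w^{-1}\alpha<0$ and $(ww')^{-1}\alpha>0$.

(a) Let $\bA_H$ be the identity component of the common kernel of $\Pi$. Its image is central in $\bM$ and in $\widetilde{\bM}$. For a root $\beta$ of $\bA_H$, the sum of the $\alpha^\vee$ over the $\alpha$ restricting to $\beta$ is fixed by the reflections in $\Pi$. It is therefore a cocharacter of $\bA_H$; let $z_\beta$ be its value at $-1$. Then $z_{-\beta}=z_\beta$ and $\theta_w(z_\beta)=z_{w\beta}$.

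Roots in the span of $\Pi$ do not occur in the product \eqref{pin}, and the sign of any other root depends only on its restriction. Thus $t(w,w')$ is the product of the $z_\beta$ with $\beta>0$, $w^{-1}\beta<0$ and $(ww')^{-1}\beta>0$. It is central, so $\theta$ is an action.

The set $\Sigma$ of $\beta$ with $\sigma(z_\beta)=-1$ is stable under $-1$ and under $W(\sigma)$. Let $l(w)$ be the number of positive $\beta\in\Sigma$ with $w^{-1}\beta<0$. Take $w,w'\in W(\sigma)$ and compare the signs of $\beta$, $w^{-1}\beta$ and $(ww')^{-1}\beta$. A positive $\beta\in\Sigma$ contributes $2$ to $l(w)+l(w')-l(ww')$ if the signs are $(+,-,+)$, and $0$ otherwise. Hence
\[
\sigma(t(w,w'))=\sqrt{-1}^{\;l(w)+l(w')-l(ww')}.
\]
This is a coboundary, and (a) follows from \eqref{eta}.

(b) The element $\dot w$ maps $V_i$ to $V_{w(i)}$ by a matrix with entries in $F$. The first formula of \eqref{pin} determines this matrix up to a scalar. The resulting isomorphism $GL(V_i)\to GL(V_{|w(i)|})$ is the identity if $w(i)>0$, and $\varepsilon$ if $w(i)<0$. So $\theta_w\iota_i$ and $\iota_{w(i)}$ agree in $\bU(V)$. For orthogonal $V$ they also have the same spinor norm, so they agree in $\bU^\natural$.

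An element $m\in\tM_0$ acts on $V_{-i}$ by $\lambda(m)$ for $i>0$. So, for $i>0$, the element $\theta_w(m)$ acts on $V_i$ by $\lambda(m)$ if $i\in B(w)$, and trivially otherwise. This gives the second formula.

(c) The element $\dot w$ acts trivially on $V_0$, except in the stated case, when it acts by the reflection in $v_0$. This proves (c) when $\varphi$ is injective. For $\mathbf{GSpin}(V)$ we have $\widetilde{\bM}_0=\mathbf{GSpin}(V_0)$. Over $\bar F$, this group commutes in the Clifford algebra with the vectors of $V_0^\perp$. Now $\dot w$ is a product of such vectors, times $v_0$ in the stated case.
\end{proof}

Put $M^\sharp=\tM\cap G^\sharp$. Since $\tG$ is generated by $\tM$ and unipotent elements, $\Xi$ is also the character group of $\tM/M^\sharp$. Its elements are $\theta$-invariant.

\begin{lemma}\label{lift}
Let $\sigma\in\cE_2(M)$. There are $\ts\in\cE_2(\tM)$ and a constituent $\sigma^\sharp$ of $\ts|_{M^\sharp}$ such that the pull-backs of $\sigma$ and $\sigma^\sharp$ to the Levi subgroup $M'$ of $G'$ differ by a unitary character of $G'$. The representations $\sigma$ and $\ts$ have the same $\Delta'$. The representations $\sigma$ and $\sigma^\sharp$ have the same stabilizer in $W$ and the same operators $T_w$.
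\end{lemma}

\begin{proof}
The kernel of $\bG'\to\tbG$ is central and embeds in the torus $\bG'/\bG'_{der}$. So the character by which its $F$-points act on $\sigma$ extends to a unitary character of $G'$. After twisting by the inverse of this character, $\sigma$ becomes a representation of the image of $M'$ in $\tM$. The group $M^\sharp$ is the product of this image and the center of $\tG$. Extending the central character unitarily gives $\sigma^\sharp$.

Lemma \ref{res} provides $\ts$, which is square integrable since $M^\sharp$ has finite index. The assertion on $\Delta'$ follows from the properties of $\mu_\beta$ in Section 1. The last assertion holds because $\theta_w$ fixes the twisting character and the center of $\tG$.
\end{proof}

From now on fix $\sigma$ and $\ts=\sigma_1\otimes\dots\otimes\sigma_r\otimes\rho$. Let $\omega_i$ be the central character of $\sigma_i$, restricted to $F^\times$. Let $\omega$ be the character $\rho\circ\zeta$. For a representation $\tau$ of $GL_n(D)$, put
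\[
\tau^*=(\tau\circ\varepsilon)\otimes(\omega\circ\Nrd),
\]
acting on the same space. Then $\tau^{**}=\tau$. Call $\tau$ \emph{self-dual} if $\tau^*\simeq\tau$, and set $\sigma_{-i}=\sigma_i^*$. By Lemma \ref{tits},
\begin{equation}\label{act}
\begin{gathered}
\ts\circ\theta_w\simeq\sigma_{w(1)}\otimes\dots\otimes\sigma_{w(r)}\otimes\rho_w,\\
\rho_w=(\rho\circ c_w)\otimes\prod_{i\in B(w)}(\omega_i\circ\lambda).
\end{gathered}
\end{equation}

For $\chi\in\Xi$, the character $\chi\circ\jmath$ of $U^\natural$ is trivial on $G_{sc}$ and on the center. It follows that $\chi\circ\iota_i=\chi^\flat\circ\Nrd$, with $\chi^\flat$ independent of $i$. Indeed, for orthogonal $V$ we have $\chi\circ\jmath=\chi^\flat\circ\sn$ with $\chi^\flat$ quadratic. For $D=E$, the character $\chi\circ\jmath$ factors through the determinant, and $\chi^\flat(x)$ depends only on $x/\bar x$. In the remaining cases $\chi^\flat=1$. We write $\tau\chi$ for $\tau\otimes(\chi^\flat\circ\Nrd)$, and $\Xi^\flat$ for the group of all $\chi^\flat$. In every case $(\tau\chi)^*=\tau^*\chi$.

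Consider the subgroup
\[
\Gamma=\{(w,\chi)\in W\times\Xi\mid\ts\circ\theta_w\simeq\ts\otimes\chi\}
\]
of $W\times\Xi$. For $\gamma=(w,\chi)\in\Gamma$, choose an operator $\widetilde T_\gamma$ with
\[
\widetilde T_\gamma\,\ts(m)\,\widetilde T_\gamma^{-1}=\chi(m)^{-1}\,\ts(\theta_wm).
\]
This gives a projective representation of $\Gamma$. Let $\widetilde\eta$ be its multiplier. If $\gamma$ and $\gamma'$ commute, the commutator of $\widetilde T_\gamma$ and $\widetilde T_{\gamma'}$ is the scalar
\[
\langle\gamma,\gamma'\rangle=\widetilde\eta(\gamma,\gamma')/\widetilde\eta(\gamma',\gamma),
\]
which depends only on the class of $\widetilde\eta$. The subgroup $X=\Gamma\cap\Xi$ is central, so the pairing is bimultiplicative on $\Gamma\times X$. Put
\[
X^\perp=\{\gamma\in\Gamma\mid\langle\gamma,X\rangle=1\},\qquad X_0=X\cap X^\perp .
\]

\begin{proposition}\label{cliff}
Projection to $W$ gives an isomorphism $X^\perp/X_0\simeq W(\sigma)$. On any subgroup of $W(\sigma)$, the class of $\eta$ is the unique class whose inflation to the preimage in $X^\perp$ is the class of $\widetilde\eta$.
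\end{proposition}

\begin{proof}
By Lemma \ref{res}, the commuting algebra $\mathcal C$ of $\ts|_{M^\sharp}$ has basis $\widetilde T_\chi$, $\chi\in X$. Its center is spanned by the $\widetilde T_\chi$ with $\chi\in X_0$. The isotypic components of $\ts|_{M^\sharp}$ are the joint eigenspaces of these operators.

Let $\gamma=(w,\chi)\in\Gamma$. Then $\widetilde T_\gamma$ carries the isotypic component of $\sigma^\sharp$ to that of $\sigma^\sharp\circ\theta_w^{-1}$. It multiplies the eigenvalues of $\widetilde T_{\chi'}$, for $\chi'\in X_0$, by $\langle\gamma,\chi'\rangle^{-1}$. So $w\in W(\sigma)$ if and only if $\langle\gamma,X_0\rangle=1$. In particular $X^\perp$ maps into $W(\sigma)$, with kernel $X_0$.

Conversely, let $w\in W(\sigma)$. By Lemma \ref{res} there is some $\gamma=(w,\chi)\in\Gamma$, and $\langle\gamma,\cdot\rangle$ is then a character of $X/X_0$. The pairing is non-degenerate on $X/X_0$. So we can multiply $\gamma$ by an element of $X$ to bring it into $X^\perp$.

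Write the isotypic component of $\sigma^\sharp$ as $\sigma^\sharp\otimes U$, with $U$ a simple $\mathcal C$-module. For $\gamma\in X^\perp$, the operator $\widetilde T_\gamma$ commutes with $\mathcal C$. It therefore acts on this component as $T\otimes1$, and $T$ is a possible choice of $T_w$. By Lemmas \ref{tits}(a) and \ref{lift}, the class of $\eta$ inflates to that of $\widetilde\eta$.

Finally, let $X_0\subset\Lambda\subset X^\perp$ be a subgroup. We have an exact sequence
\[
\Hom(\Lambda,\C^\times)\to\Hom(X_0,\C^\times)\to H^2(\Lambda/X_0,\C^\times)\to H^2(\Lambda,\C^\times).
\]
The first map is onto, since characters of $X_0$ extend to $\Xi$ and $\Lambda$ maps to $\Xi$. So inflation is injective.
\end{proof}

We next compute $\widetilde\eta$. For $\gamma=(w,\chi)\in\Gamma$ and $i>0$, use \eqref{act} to choose isomorphisms
\[
t_{\gamma,i}:\sigma_i\to\sigma_{w(i)}\chi^{-1},\qquad S_\gamma:\rho\to\rho_w\otimes\chi^{-1}.
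\]
The same linear map $t_{\gamma,i}$ is also an isomorphism $\sigma_{-i}\to\sigma_{w(-i)}\chi^{-1}$, and we denote it by $t_{\gamma,-i}$ as well. For $\gamma'=(w',\chi')$, Schur's lemma gives scalars $k_i$ with
\begin{equation}\label{ki}
t_{\gamma,w'(i)}\,t_{\gamma',i}=k_i(\gamma,\gamma')\,t_{\gamma\gamma',i}.
\end{equation}

\begin{lemma}\label{factor}
The map $\gamma\mapsto S_\gamma$ is a projective representation of $\Gamma$. If $\eta_\rho$ is its multiplier, then $\widetilde\eta$ is cohomologous to $\eta_\rho\,k_1\cdots k_r$. We can arrange that all $k_i=1$ if $D$ is commutative. If $\Xi^\flat=1$, we can arrange this on the subgroup of those $(w,\chi)$ for which $w$ is a product of sign changes.
\end{lemma}

\begin{proof}
We may take $\widetilde T_\gamma=t_{\gamma,1}\otimes\dots\otimes t_{\gamma,r}\otimes S_\gamma$, where the $i$-th factor is sent to position $|w(i)|$. Since $\widetilde T_\gamma\widetilde T_{\gamma'}$ is a multiple of $\widetilde T_{\gamma\gamma'}$, the first two assertions follow from \eqref{ki}.

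Suppose $D$ is commutative, and let $\psi$ be a non-trivial character of $F$. The character $u\mapsto\psi(\tr_{D/F}\sum_a u_{a,a+1})$ of the upper unipotent group is fixed by $\varepsilon$. A discrete series of $GL_n(D)$ has a non-zero Whittaker functional for this character, unique up to a scalar \cite{Ja}. Choose one, $\ell_i$, for $\sigma_i$. It is also a Whittaker functional for $\sigma_{-i}$ and for all twists, so put $\ell_{-i}=\ell_i$. Normalize $t_{\gamma,i}$ by $\ell_{w(i)}\circ t_{\gamma,i}=\ell_i$. Applying $\ell_{ww'(i)}$ to \eqref{ki} gives $k_i=1$.

Suppose $\Xi^\flat=1$. For each self-dual $\sigma_i$ fix an isomorphism $t_i:\sigma_i\to\sigma_{-i}$. Its square is scalar, so we may assume $t_i^2=1$. Take $t_{\gamma,i}=1$ if $w(i)=i$, and $t_{\gamma,i}=t_i$ if $w(i)=-i$.
\end{proof}

\begin{lemma}\label{roots}
If $i\neq\pm k$, then $e_i-e_k\in\pm\Delta'$ if and only if $\sigma_i\simeq\sigma_k$. If $e_i\in\pm\Delta'$, then $\sigma_i$ is self-dual, and $e_k\in\pm\Delta'$ whenever $\sigma_k\simeq\sigma_i$.
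\end{lemma}

\begin{proof}
We work in $\tG$. For $\beta=e_i-e_k$, the group $\tM_\beta$ has $GL(V_i\oplus V_k)$ as a direct factor. Inside it, $\tM$ has the factor $GL(V_i)\times GL(V_k)$, which acts by $\sigma_i\otimes\sigma_k$. Representations of general linear groups over $D$ induced from discrete series are irreducible \cite{DKV}. This gives the first assertion.

If $e_i\in\pm\Delta'$, then $C_i$ fixes $\ts$, so $\sigma_i$ is self-dual by \eqref{act}. If $\sigma_k\simeq\sigma_i$ and $k\ne\pm i$, the reflection in $e_i-e_k$ lies in $W'$. It preserves $\pm\Delta'$ and takes $e_i$ to $e_k$.
\end{proof}

We can now describe the $R$-group. For a class $\tau$, put $N_\tau=\{i\in N\mid\sigma_i\simeq\tau\}$.

Let $I$ be the set of self-dual classes $\tau$ among the $\sigma_i$ such that $e_i\notin\pm\Delta'$ for $i\in N_\tau$. Thus a self-dual $\sigma_i$ belongs to $I$ unless $C_i$ lies in $W$, fixes $\ts$, and the corresponding rank one induced representation is irreducible. The set $I$ is the only information on Plancherel measures that we use. For $\tau\in I$, put $C_\tau=C_i$, where $i$ is the largest positive element of $N_\tau$. For $A\subset I$, put $C_A=\prod_{\tau\in A}C_\tau$. We identify the $C_A$ with the elements of $\Z_2^I$.

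Let $Y$ be the group of $\chi\in\Xi$ for which $\tau\mapsto\tau\chi$ preserves both the function $\tau\mapsto|N_\tau|$ and the set $I$. For $\chi\in Y$, let $w_\chi$ be the permutation of $N$ which maps each $N_\tau$ increasingly onto $N_{\tau\chi}$. It commutes with $i\mapsto-i$, since that map reverses the order and takes $N_\tau$ to $N_{\tau^*}$. The map $\chi\mapsto w_\chi$ is a homomorphism, and $w_\chi C_\tau w_\chi^{-1}=C_{\tau\chi}$. So the pairs $(C_Aw_\chi,\chi)$ form a group $\Z_2^I\rtimes Y$.

\begin{theorem}\label{main}
Let $\bG$ be any group of classical type, and let $\sigma\in\cE_2(M)$. Put
\[
\Gamma_+=\{(w,\chi)\in\Z_2^I\rtimes Y\mid w\in W\text{ and }\rho_w\simeq\rho\otimes\chi\},\qquad
\Gamma_\sigma=\Gamma_+\cap X^\perp.
\]
\begin{enumerate}
\item[(a)] The set $\Gamma_+$ is a subgroup of $\Gamma$ containing $X$, and projection to $W$ gives an isomorphism $\Gamma_\sigma/X_0\simeq R$.
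\item[(b)] Suppose $D$ is commutative or $\Xi^\flat=1$. Then, on $\Gamma_+$, the pairing $\langle\gamma,\gamma'\rangle$ is the commutator of $S_\gamma$ and $S_{\gamma'}$. The class of $\eta$ in $H^2(R,\C^\times)$ is the unique class which inflates to that of $\eta_\rho$ on $\Gamma_\sigma$. In the remaining case, where $V$ is quaternionic and orthogonal, both the pairing and $\eta$ are obtained in the same way from $\eta_\rho k_1\cdots k_r$.
\item[(c)] The group $R\cap\Z_2^I$ is normal in $R$, and the quotient is a subquotient of $\Xi^\flat$. If $\Xi^\flat=1$, then $R$ is an elementary abelian group of sign changes. This holds, in particular, for all adjoint groups of classical type.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Proposition \ref{cliff}, it is enough to show that
\[
\Gamma_+=\{(w,\chi)\in\Gamma\mid w\Delta'=\Delta'\}.
\]
By \eqref{act}, a pair $(w,\chi)\in W\times\Xi$ lies in $\Gamma$ if and only if $wN_\tau=N_{\tau\chi}$ for all $\tau$ and $\rho_w\simeq\rho\otimes\chi$. In that case $w$ preserves $\pm\Delta'$, so $\chi\in Y$.

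By Lemma \ref{roots}, $\Delta'$ consists of the $e_i-e_k$ with $i<k$ in a common $N_\tau$, omitting the pairs $k=-i$ when $\tau\in I$. So $w\Delta'=\Delta'$ if and only if each bijection $w:N_\tau\to N_{\tau\chi}$ preserves the order of all pairs that are not omitted. For $\tau\notin I$, this says that the bijection is increasing. For $\tau\in I$, write
\[
N_\tau=\{i_1<\dots<i_a<-i_a<\dots<-i_1\}.
\]
The pairs that are not omitted generate a partial order in which only $i_a$ and $-i_a$ are incomparable. So the allowed bijections are the increasing one and its composite with $C_{\tau\chi}$. Thus $w\Delta'=\Delta'$ if and only if $w=C_Aw_\chi$ for some $A\subset I$.

(b) If $\Xi^\flat=1$, every $w_\chi$ is trivial, so $\Gamma_+$ involves only sign changes. Now apply Lemma \ref{factor} and Proposition \ref{cliff}.

(c) The group $R$ lies in the group of all $C_Aw_\chi$. This group normalizes $\Z_2^I$, and $w_\chi$ depends only on $\chi^\flat$. For adjoint $\bG$ we have $G^\sharp=\tG$, so $\Xi=1$.
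\end{proof}

We specialize to $\bG=\tbG=\mathbf{GU}(V)^\circ$. Here $\Xi=1$ and $\ts=\sigma$. The group $\widetilde{\bM}_0$ is $\mathbf{GU}(V_0)^\circ$ if $V_0\ne0$, and $\bG_m$ if $V_0=0$. Let $Q$ be the group of pairs $(e,\xi)$, where $\xi$ is a character of $F^\times$ with $\xi^2=1$. Here $e\in\Z/2\Z$ if $V$ is quadratic, and $e$ is omitted otherwise. If $V_0\neq0$, put
\[
X(\rho)=\{(e,\xi)\in Q\mid(\rho\circ c^e)\otimes(\xi\circ\lambda)\simeq\rho\}.
\]
If $V_0=0$, put $X(\rho)=1$. The operators giving these isomorphisms commute up to sign, and so define an alternating form $\langle\,,\rangle_\rho$ on $X(\rho)$. A self-dual $\sigma_i$ has $\omega_i^2=1$. Define a homomorphism $\nu:\Z_2^I\to Q$ by $\nu(C_\tau)=(n_i,\omega_i)$ for $i\in N_\tau$.

\begin{corollary}\label{simR}
Let $\bG=\mathbf{GU}(V)^\circ$, with $V$ arbitrary. Then $R=\nu^{-1}(X(\rho))$. Thus $R\simeq\Z_2^{|I|-s}$, where $s$ is the rank of the image of $\nu$ in $Q/X(\rho)$. For $w,w'\in R$ we have
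\[
\cA(w)\cA(w')=\langle\nu(w),\nu(w')\rangle_\rho\;\cA(w')\cA(w).
\]
\end{corollary}

\begin{proof}
By \eqref{act} and Lemma \ref{tits}(c), the conditions $C_A\in W$ and $\rho_{C_A}\simeq\rho$ together say that $\nu(C_A)\in X(\rho)$. Apply Theorem \ref{main}.
\end{proof}

For the connected groups of \cite{G97}, the first assertion is a reformulation of \cite[Theorem 2.6]{G97}.

\begin{corollary}\label{split}
If $\bG$ is $\mathbf{GSpin}(V)$ or $\bU(V)^\circ$, for any $V$ for which it is defined, then $C(\sigma)\simeq\C[R]$ is commutative. If $D=E$, $\bG=\mathbf{SU}(V)$ and $p\nmid\dim V$, then $C(\sigma)\simeq\C[R]$.
\end{corollary}

\begin{proof}
In the first case take $\tbG=\bG$. Then $\Xi=1$ and $\lambda=1$, so $S_\gamma$ depends, up to a scalar, only on $b(w)$ modulo $2$.

In the second case take $\tbG=\bU(V)$. Then $\rho_w=\rho$, so $S_\gamma$ depends only on $\chi$. The group $\Xi$ is dual to $E^1/(E^1)^{\dim V}$, where $E^1$ is the group of elements of norm one. It is cyclic, because $E^1$ is the product of a finite cyclic group and a pro-$p$ group.

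In both cases $\eta_\rho$ comes from a cyclic group, and hence splits. Apply Theorem \ref{main}.
\end{proof}

\section{Elliptic Representations}

We keep the notation of Theorem \ref{main}.

\begin{theorem}\label{ell}
Let $\bG$ be of classical type.
\begin{enumerate}
\item[(a)] Let $\gamma=(C_Aw_\chi,\chi)\in\Gamma_\sigma$. Its image in $R$ is regular if and only if $\Delta'=\emptyset$ and every orbit $O$ of $\tau\mapsto\tau\chi$ on the classes of the $\sigma_i$, $i\in N$, is of one of two kinds:
\begin{enumerate}
\item[(i)] $O$ consists of self-dual classes, and $|O\cap A|$ is odd;
\item[(ii)] $O$ contains no self-dual class, and $O^*=O$.
\end{enumerate}
\item[(b)] The representation $i_{G,M}(\sigma)$ has an elliptic constituent if and only if some $\gamma$ as in (a) has regular image and satisfies $\langle\gamma,\gamma'\rangle=1$ for every $\gamma'\in\Gamma_\sigma$ commuting with $\gamma$.
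\end{enumerate}
\end{theorem}

\begin{proof}
(a) Every element of $R$ fixes the sum of the reduced roots in $\Delta'$. So a regular element can exist only if $\Delta'=\emptyset$. Assume this. Then each non-empty $N_\tau$ is $\{i,-i\}$ if $\tau$ is self-dual, and is a single index otherwise.

A signed permutation is regular if and only if each of its cycles on $N$ is stable under $i\mapsto-i$. On the indices of classes that are not self-dual, $C_Aw_\chi$ acts as the twist by $\chi$. This gives (ii). On the indices of self-dual classes, $w_\chi$ preserves signs. So going once around $O$ changes the sign $|O\cap A|$ times, which gives (i).

(b) Let $w\in R$. We claim that $\cA(w)$ has non-zero trace on some simple $C(\sigma)$-module if and only if it commutes with $\cA(w')$ for all $w'$ in the centralizer of $w$ in $R$. If it does not, it is conjugate to a different multiple of itself, so all its traces vanish. If it does, the sum of its conjugates by the $\cA(w')$, $w'\in R$, is a non-zero central element. This has non-zero trace on some simple module, proving the claim.

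Since $\Xi$ is abelian, two elements of $\Gamma_\sigma$ commute if and only if their images in $R$ do. By Proposition \ref{cliff}, the commutator of the corresponding operators $\cA(w)$ and $\cA(w')$ is then $\langle\gamma,\gamma'\rangle$. Now apply Theorem \ref{Ar}.
\end{proof}

For similitude groups the answer is simpler. Put $w_0=C_1\cdots C_r$.

\begin{theorem}\label{simell}
Let $\bG=\mathbf{GU}(V)^\circ$, with $V$ arbitrary. Let $R_0$ be the radical of the form $\langle\nu(w),\nu(w')\rangle_\rho$ on $R$, and put $m=[R:R_0]^{1/2}$.
\begin{enumerate}
\item[(a)] We have $i_{G,M}(\sigma)\simeq\bigoplus_{\kappa\in\widehat{R}_0}m\,\pi_\kappa$, where the $\pi_\kappa$ are irreducible and pairwise inequivalent.
\item[(b)] If $w_0\notin R_0$, no $\pi_\kappa$ is elliptic. If $w_0\in R_0$, all are elliptic, and their characters satisfy $\Theta^e_\kappa=\kappa(w_0)\Theta^e_1$.
\item[(c)] We have $m=1$ if $D=E$, if $V$ is symplectic over $F$, or if $V$ is quadratic of odd dimension. If $D$ is quaternionic and $p$ is odd, then $m\le2$.
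\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary \ref{simR}, the center of $C(\sigma)$ is spanned by the $\cA(w)$ with $w\in R_0$. Rescale these operators, using a character of the center, so that they form a representation of $R_0$. The primitive central idempotents are then
\[
p_\kappa=|R_0|^{-1}\sum_{w\in R_0}\kappa(w)\cA(w),\qquad\kappa\in\widehat R_0 .
\]
Each $p_\kappa C(\sigma)$ is a matrix algebra of dimension $[R:R_0]$. This proves (a), and gives
\[
m\,\Theta_\kappa=|R_0|^{-1}\sum_{w\in R_0}\kappa(w)\Theta_w .
\]
The only regular product of sign changes is $w_0$. By Theorem \ref{Ar}, we get $\Theta_\kappa^e=0$ if $w_0\notin R_0$, and $\Theta^e_\kappa=\kappa(w_0)\Theta_1^e$ otherwise. In the second case $\cA(w_0)$ has trace $\pm m$ on each simple module, so every $\pi_\kappa$ is elliptic.

For (c), suppose first that $D=E$. For self-dual $\sigma_i$ the character $\omega_i$ is trivial on norms from $E$. So the image of $\nu$ is cyclic, and the form is trivial on it. For quadratic $V$ of odd dimension, $\lambda$ takes square values. So the operator attached to $(e,\xi)$ depends only on $e$, and the form is again trivial.

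For symplectic $V$, the operators lie in the commuting algebra of $\rho|_{Sp(V_0)}$. This algebra is commutative, since the restriction from $GSp$ to $Sp$ is multiplicity free \cite{AP06}. Finally, if $D$ is quaternionic and $p$ is odd, then $m^2\leq|Q|=4$.
\end{proof}

\begin{remark}
For quadratic $V$ of even dimension, the theorem concerns the identity component $GSO(V)$, and not the disconnected group $GO(V)$ considered in \cite{G97}. We do not decide whether $\langle\,,\rangle_\rho$ can be non-trivial in that case.
\end{remark}

It remains to show that non-split cocycles occur. For the rest of the paper, assume that $q\equiv3\pmod4$. Let $\mathbb D$ be the quaternion division algebra over $F$, with maximal ideal $\mathfrak p$. The group $\mathbb D^\times/F^\times(1+\mathfrak p)$ is dihedral of order $2(q+1)$, so it has a dihedral quotient of order $8$. Let $\rho_0$ be the two-dimensional irreducible representation of this quotient.

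The four characters of the quotient are the $\chi\circ\Nrd$ with $\chi^2=1$, and each of them fixes $\rho_0$. For $\chi\ne1$, an isomorphism $s_\chi$ from $\rho_0$ to its twist by $\chi\circ\Nrd$ is given by $\rho_0(g)$, where $g$ is a non-central element of the quotient in the kernel of $\chi\circ\Nrd$. Hence
\begin{equation}\label{anti}
s_{\chi_1}s_{\chi_2}=-s_{\chi_2}s_{\chi_1}\qquad\text{for distinct non-trivial }\chi_1,\chi_2 .
\end{equation}
This is the phenomenon found by Labesse and Langlands \cite{LL}. We transplant it to a split group.

\begin{lemma}\label{so7}
There are a split quadratic space $V_0$ of dimension $7$ and an irreducible supercuspidal representation $\rho$ of $SO(V_0)$ with the following property. For each $\chi$ with $\chi^2=1$ we have $\rho\otimes(\chi\circ\sn)\simeq\rho$, and the isomorphisms attached to distinct non-trivial $\chi_1,\chi_2$ anticommute.
\end{lemma}

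\begin{proof}
Let $u$ be a non-square unit and $\varpi$ a uniformizer. Put $E_0=F(\sqrt u)$ and $E'=E_0(\sqrt\varpi)$. Choose $a\in E_0$ of norm $-1$. The binary form $Q_0(y)=\tr_{E_0/F}(ay^2)$ is unimodular, of determinant $-4u$, and hence anisotropic. So the form
\[
\tr_{E_0/F}(aN_{E'/E_0}(x))
\]
on $E'$, which is $Q_0\perp(-\varpi Q_0)$, is anisotropic. It is therefore isometric to $(\mathbb D,\Nrd)$. Let $\mathbb D^0$ be the space of pure quaternions, with the form $-\Nrd$. Then $V_0=E'\perp\mathbb D^0$ is split.

Put $\mathbf L=\mathbf{SO}(V_0)$. Let $\mathbf T\subset\mathbf{SO}(E')$ be the kernel of $N_{E'/E_0}$. Its centralizer in $\mathbf L$ is the anisotropic tame twisted Levi subgroup $\mathbf L^0=\mathbf T\times\mathbf{SO}(\mathbb D^0)$, and $SO(\mathbb D^0)=\mathbb D^\times/F^\times$. On the second factor, the spinor norm is $\Nrd$ modulo squares. On $T$ it is trivial. Indeed, for $t\neq-1$, Zassenhaus's formula \cite{Za} gives $\sn(t)=N_{E'/F}((1+t)/2)$, and every norm from $E'$ is a square in $F$. The case $t=-1$ follows by continuity.

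The element $(1+\sqrt u)/\sqrt\varpi$ of the Lie algebra of $T$ has eigenvalues $\pm z_1,\pm z_2$ on $E'$, where $z_1,z_2=(1\pm\sqrt u)/\sqrt\varpi$. The numbers $z_1$, $z_2$ and $z_1\pm z_2$ all have valuation $-1/2$. Through the trace form, this element therefore takes values of valuation $-1/2$ on the coroots of $\mathbf L$ outside $\mathbf L^0$. Since $p$ is odd, it is generic in the sense of \cite[\S8]{Yu}. It defines a character of $T_{1/2}/T_{1/2+}$. Extend this to $T$, and then trivially on the second factor of $L^0$. The result is an $\mathbf L$-generic character $\phi$ of $L^0$, of depth $1/2$.

Let $y$ be the unique point of the building of $L^0$. Put $K=L^0L_{y,1/4}$, where $L_{y,1/4}$ is the Moy--Prasad subgroup, a pro-$p$ group. Regard $\rho_0$ as a representation of $K$, trivial on $T$ and on $L_{y,1/4}$. Yu's construction (\cite[Theorem 15.1]{Yu}, see also \cite{Fi}) attaches to $\phi$ a finite-dimensional representation $\Lambda$ of $K$ such that
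\[
\rho=\operatorname{c-Ind}_K^L(\rho_0\otimes\Lambda)
\]
is irreducible and supercuspidal.

The character $\chi\circ\sn$ is trivial on $T$ and on $L_{y,1/4}$. So $s_\chi\otimes1$ intertwines $\rho_0\otimes\Lambda$ with its twist by $\chi\circ\sn$. The operator
\[
f\longmapsto\bigl(g\mapsto\chi(\sn g)\,(s_\chi\otimes1)f(g)\bigr)
\]
therefore intertwines $\rho$ with its twist. These operators anticommute by \eqref{anti}.
\end{proof}

In particular, the restriction of $\rho$ to the split group $Spin_7$ is not multiplicity free. An example of this kind for quasi-split unitary groups is given in \cite{AP19}. A sufficient condition for multiplicity free restriction to odd spin groups is given in \cite{Ba}.

\begin{theorem}\label{ex}
Suppose $q\equiv3\pmod 4$, and let $\bG$ be either
\begin{enumerate}
\item[(a)] the similitude group of a five-dimensional hermitian space over $\mathbb D$, which is an inner form of $GSp_{10}$; or
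\item[(b)] the split group $Spin_{11}$.
\end{enumerate}
Then there are a Levi subgroup $M$ and a supercuspidal $\sigma\in\cE_2(M)$ such that $R\simeq\Z_2\times\Z_2$, $w_0\in R$, and $\eta$ does not split. We have $i_{G,M}(\sigma)\simeq\pi\oplus\pi$, with $\pi$ irreducible and not elliptic.
\end{theorem}

\begin{proof}
Let $\chi_1$ be a ramified quadratic character of $F^\times$, and $\chi_2$ the unramified one. In both cases we take $r=2$ and $n_1=n_2=1$.

(a) Here $V_0=\mathbb D$ and $\tM_0=\mathbb D^\times$, with $\lambda=\Nrd$. Take $\rho=\rho_0$. Let $E_i$ be the quadratic extension attached to $\chi_i$. Choose a character $\vartheta_i$ of $E_i^\times/F^\times$ with $\vartheta_i^2\neq1$. Let $\sigma_i$ be the representation of $\mathbb D^\times$ attached to $\vartheta_i$ in \cite{JL}. Its central character is $\chi_i$, and $\sigma_i\otimes(\chi_i\circ\Nrd)\simeq\sigma_i$. Since $\bar g^{-1}=g/\Nrd g$, it follows that $\sigma_i^*\simeq\sigma_i$.

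Put $\sigma=\sigma_1\otimes\sigma_2\otimes\rho_0$. As $\sigma_1\not\simeq\sigma_2$, formula \eqref{act} gives $W(\sigma)=\{1,C_1,C_2,C_1C_2\}$. By Proposition \ref{cliff}, Lemma \ref{factor} and \eqref{anti}, the operators $\cA(C_1)$ and $\cA(C_2)$ anticommute. So neither they nor their product is scalar. Theorem \ref{KS} now gives $W'=1$ and $R=W(\sigma)$.

(b) Let $V$ be the sum of the space $V_0$ of Lemma \ref{so7} and two hyperbolic planes. Take $\tbG=\mathbf{GSpin}(V)$. Then $\Xi$ consists of the four characters $\chi\circ\sn$ with $\chi^2=1$, which we identify with the $\chi$. Inflate the representation $\rho$ of Lemma \ref{so7} to $GSpin(V_0)$, so that $\omega=1$. Let $\xi$ be an unramified character with $\xi^2=\chi_2$. Put $\ts=\xi\otimes\xi\chi_1\otimes\rho$, and let $\sigma$ be a constituent of $\ts|_M$.

The four characters
\[
\sigma_1=\xi,\qquad\sigma_2=\xi\chi_1,\qquad\sigma_{-1}=\xi\chi_2,\qquad\sigma_{-2}=\xi\chi_1\chi_2
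\]
are distinct, and $\Xi$ permutes them simply transitively. So $I=\emptyset$, $Y=\Xi$ and $X=1$. Moreover $w_{\chi_1}$ interchanges the two blocks, and $w_{\chi_2}=C_1C_2$. Each $b(w_\chi)$ is even and $\lambda=1$, so $\rho_{w_\chi}=\rho\simeq\rho\otimes\chi$. By Theorem \ref{main}, $R=\{w_\chi\}\simeq\Z_2^2$. By the same theorem and Lemma \ref{so7}, $\cA(w_{\chi_1})$ and $\cA(w_{\chi_2})$ anticommute.

In both cases $C(\sigma)$ is the algebra of $2\times2$ matrices, so $i_{G,M}(\sigma)\simeq\pi\oplus\pi$. For $w\neq1$, the operator $\cA(w)$ is conjugate to $-\cA(w)$, and so has trace zero on the simple module. By Theorem \ref{Ar}, $\pi$ is not elliptic, although $w_0=C_1C_2$ is a regular element of $R$.
\end{proof}

\end{document}
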